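\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\oo}{\mathcal O}
\newcommand{\kb}{\overline K}
\newcommand{\ty}{{\mathbf t}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\lng}{length}

\begin{document}
\title[A short proof of the Theorem of the index]{A short proof of the Theorem of the index for Newton polygons of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}
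\keywords{Newton polygon, local field, index, resultant, MacLane valuation}
\subjclass[2010]{Primary 11S15; Secondary 11S05, 11R29, 11Y40}

\begin{abstract}
The Theorem of the index of Gu\`ardia, Montes and Nart computes the index of a $p$-adic polynomial by counting integer points under its Newton polygons of all orders. We prove it starting from the definitions. The Theorems of the product, of the polygon and of the residual polynomial are obtained by evaluating at algebraic points and using the symmetry of the resultant. The index is then the length of a chain of lattices, in which every integer point accounts for one copy of a residue field.
\end{abstract}

\maketitle

\section*{Introduction}
Dedekind's criterion decides whether a prime $p$ divides the index of an order $\Z[\theta]$ in the ring of integers of $\Q(\theta)$ \cite{de}. Ore made it quantitative. He bounded the $p$-adic value of the index from below by a weighted count of integer points under certain Newton polygons, and he showed that the bound is exact when the residual polynomials of the sides are separable \cite{ore}. For the remaining cases he asked for an iteration of his method. MacLane supplied the valuations on which such an iteration rests \cite{mcla,mclb}, and Montes supplied the polygons and residual polynomials of higher order \cite{mo}.

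The resulting theory was published by Gu\`ardia, Montes and Nart \cite{gmn}. It culminates in the \emph{Theorem of the index} \cite[Thm.~4.18]{gmn}. If $\ind_r(f)$ is the weighted number of points under the polygons of order $r$ of a monic separable polynomial $f$, then $\ind(f)\ge\ind_1(f)+\cdots+\ind_r(f)$, and the two sides agree precisely when $\ind_{r+1}(f)=0$. The proof given there has two stages. The first establishes the Theorems of the product, of the polygon and of the residual polynomial by a joint induction, using admissible developments and an unramified change of base field. The second defines a module by an explicit basis, proves that it is a ring, proves that this ring is eventually maximal, and evaluates a multiple sum of integer parts.

The first stage was later shortened by Fern\'andez, Gu\`ardia, Montes and Nart, by means of the graded algebra of a valuation \cite{fgmn}. In the second, Okutsu's theorem on integral bases \cite{ok} can replace the proof of maximality, once the polynomials of a type have been related to an Okutsu frame; the multiple sum remains. The later accounts of the index that we know, such as \cite[\S3]{gnp} and \cite[\S6.3]{gn}, take the theorem from \cite{gmn}.

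The proof presented here needs none of these tools, and assumes only the basic facts on finite extensions of complete fields. It rests on two observations. First, if $\phi$ represents a type, the resultant of a polynomial $P$ and $\phi-b$, with $b$ a constant, can be computed on the roots of either polynomial. One computation sees the Newton polygon of $P$, and the other sees the values of $\phi$ at the roots of $P$. Second, the valuations attached to an irreducible polynomial with root $\theta$ cut out a chain of lattices from $\oo[\theta]$ to the maximal order, and two \emph{consecutive} lattices split along the same $\phi$-adic development. Their quotient is therefore read off a single polygon, column by column.

Several ingredients are borrowed. The definitions, the elements $\Phi,\gamma,\varpi'$ of Lemma \ref{descend}, and the reduction to irreducible polynomials through resultants come from \cite{gmn}. Our lattices are the orders of \cite[\S4.4]{gmn}, described without a basis. The sets $D_\ty$ below are an open variant of R\"uth's diskoids \cite{ru}. Reading a polygon from the values of $\phi$ at the roots is the point of view of the Round Four algorithms \cite{fpr,pa}, and Lemma \ref{jensen} is a form of the non-archimedean Jensen formula. The statements of section \ref{secRoots} are all known in some form \cite{gmn,fgmn,gn}. What we contribute is the route through them and the comparison of consecutive lattices.

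Section \ref{secTypes} contains the definitions. In section \ref{secRoots} we attach to each type a set of algebraic points, and deduce the three theorems on factorization. In section \ref{secIndex} we compute resultants and indices, and we prove the Theorem of the index (Theorem \ref{thindex}). The base field may be any complete discretely valued field.

\tableofcontents

\section{Types and their Newton polygons}\label{secTypes}
Let $K$ be complete with respect to a discrete valuation $v$, with valuation ring $\oo$, prime element $\pi$, residue field $\F$, and $v(\pi)=1$. We use the following facts \cite[Ch.~II, \S2]{se}. The valuation extends uniquely to an algebraic closure $\kb$, so that conjugate elements have the same value. An element of $\kb$ is integral over $\oo$ if and only if its value is nonnegative. For a finite extension $L/K$, the ring of integers $\oo_L$ is a finite $\oo$-module and $[L:K]=e(L/K)f(L/K)$.\medskip

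\noindent{\bf Notation. }{\it A bar denotes reduction modulo the maximal ideal, and $\sim$ denotes equality up to a nonzero constant factor. Roots are taken in $\kb$ and counted with multiplicity. We agree that $0\cdot\infty=0$.}

\subsection{Principal polygons}
Let $u_0,u_1,\ldots\in\Z\cup\{\infty\}$, with at least one and only finitely many of them finite. The \emph{principal polygon} $N$ of the points $(i,u_i)$ consists of the sides of negative slope of their lower convex hull. If $u_0=\infty$, it has in addition a side of slope $-\infty$, whose length is the least $i$ with $u_i<\infty$. Lengths are measured horizontally and heights vertically. We write $\ell_\la(N)$ for the length of the side of slope $\la$, taken to be zero if there is no such side. The \emph{length} of $N$ is $\sum_\la\ell_\la(N)$.

We handle $N$ through the function $\La(\tau):=\min_i\{u_i+i\tau\}$, for $0\le\tau\le\infty$. If $0<\tau<\infty$ and $-\tau$ is not a slope of $N$, the minimum is attained at a single $i$, namely the total length of the sides of slope less than $-\tau$. Hence
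\begin{equation}\label{dual}
\La(\tau)=\La(0)+\sum\nolimits_\la\ell_\la(N)\min\{\tau,|\la|\}.
\end{equation}

\subsection{Types and representatives}
A type $\ty$ carries a monic irreducible polynomial $\psi_\ty$, a finite extension $\F_\ty$ of $\F$, integers $e_\ty\ge1$ and $V_\ty\ge0$, and a constant $\ep_\ty\in\F_\ty^*$. To each nonzero $P\in K[x]$ it assigns a \emph{value} $v_\ty(P)\in\Z$, a \emph{residual polynomial} $R_\ty(P)$, and a \emph{residue} $[P]_\ty\in\F_\ty$. These data are defined recursively below. In all cases we put $v_\ty(0)=\infty$ and
$$
d_\ty:=[\F_\ty:\F],\qquad m_\ty:=e_\ty d_\ty,\qquad \om_\ty(P):=\ord_{\psi_\ty}R_\ty(P).
$$
A \emph{representative} of $\ty$ is a monic $\phi_\ty\in K[x]$ of degree $m_\ty$ with $R_\ty(\phi_\ty)\sim\psi_\ty$.

\begin{definition}
A \emph{type of order zero} is a monic irreducible polynomial $\psi_\ty\in\F[y]$. We take $\F_\ty=\F[y]/(\psi_\ty)$, $e_\ty=1$, $V_\ty=0$, $\ep_\ty=1$. The value $v_\ty(P)$ is the least value of a coefficient of $P$, the polynomial $R_\ty(P)$ is the reduction of $P(y)/\pi^{v_\ty(P)}$, and $[P]_\ty$ is its class in $\F_\ty$.
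\end{definition}

Let $\ty$ be a type with a representative $\phi_\ty$. Write a nonzero $P\in K[x]$ as $P=\sum_ia_i\phi_\ty^i$ with $\deg a_i<m_\ty$, and put
$$
u_i:=v_\ty(a_i)+iV_\ty,\qquad c_i:=\ep_\ty^{\,i}\,[a_i]_\ty\quad(\text{the latter for }a_i\ne0).
$$
We denote by $N_\ty(P)$ the principal polygon of the points $(i,u_i)$, and by $\La_P$ its function; the type will be clear from the context.

\begin{definition}\label{child}
Let $\la=-h/e$, with $h,e$ coprime positive integers, and fix $\alpha,\beta\in\Z$ with $\alpha h-\beta e=1$. Let $\psi\in\F_\ty[y]$ be monic and irreducible, $\psi\ne y$. These data define a type $\ty'=(\ty;\la,\psi)$, whose order exceeds that of $\ty$ by one. We call it a \emph{child} of $\ty$ of slope $\la$. We take $\psi_{\ty'}=\psi$ and $\F_{\ty'}=\F_\ty[y]/(\psi)$, and, with $z\ne0$ the class of $y$,
$$
e_{\ty'}=e\,e_\ty,\qquad V_{\ty'}=e\deg(\psi)\,(eV_\ty+h),\qquad \ep_{\ty'}=z^{-\alpha V_{\ty'}/e}.
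$$
The value of $P$ is
$$
v_{\ty'}(P):=\min\nolimits_i\{eu_i+hi\}=e\,\La_P(|\la|).
$$
Let $I$ be the set of indices attaining this minimum, and $s=\min I$; note that $I\subseteq s+e\Z$. We define $R_{\ty'}(P):=\sum_{i\in I}c_i\,y^{(i-s)/e}\in\F_\ty[y]$ and
\begin{equation}\label{residue}
[P]_{\ty'}:=z^{(s-\alpha v_{\ty'}(P))/e}R_{\ty'}(P)(z)=\sum\nolimits_{i\in I}c_i\,z^{-\alpha u_i-\beta i}.
\end{equation}
\end{definition}

The last equality holds because $i-\alpha(eu_i+hi)=-e(\alpha u_i+\beta i)$. Observe that $m_{\ty'}=m_\ty\,e\deg\psi$, and that $v_{\ty'}$ and $R_{\ty'}$ do not depend on $\psi$.

\begin{lemma}\label{formal}
Let $\ty$ be a type and let $P,Q\in K[x]$ be nonzero.
\begin{enumerate}
\item $v_\ty(P+Q)\ge\min\{v_\ty(P),v_\ty(Q)\}$, $v_\ty(1)=0$ and $[1]_\ty=1$.
\item $[P]_\ty\ne0$ if and only if $\om_\ty(P)=0$. This holds whenever $\deg P<m_\ty$.
\item For a child $\ty'$ of slope $\la=-h/e$, the polynomial $R_{\ty'}(P)$ has nonzero constant term and degree $\ell_\la(N_\ty(P))/e$.
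\item If moreover $P$ is monic of degree $km_\ty$ and $\ell_\la(N_\ty(P))=k$, then
$$
\La_P(\tau)=k\,(V_\ty+\min\{\tau,|\la|\}),\qquad v_{\ty'}(P)=V_{\ty'}\deg(P)/m_{\ty'}.
$$
This applies to any representative of $\ty'$, with $k=e\deg\psi_{\ty'}$.
\item Every representative of $\ty$ satisfies $v_\ty(\phi_\ty)=V_\ty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is immediate by induction on the order. Item 2 is clear in order zero. If it holds for $\ty$, then $c_i\ne0$ for all $i\in I$, which gives item 3. If also $\deg P<m_{\ty'}$, then $\max I<e\deg\psi_{\ty'}$, so that $\deg R_{\ty'}(P)<\deg\psi_{\ty'}$. This gives item 2 for $\ty'$.

In item 4 the polygon is a single side ending at $(k,kV_\ty)$, and we apply (\ref{dual}). A representative of $\ty'$ satisfies the hypothesis by item 3. This proves item 5 in positive order. In order zero, $\deg R_\ty(\phi_\ty)=\deg\phi_\ty$ forces $v_\ty(\phi_\ty)=0$; that is, $\phi_\ty$ is a monic lift of $\psi_\ty$ to $\oo[x]$.
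\end{proof}

\begin{remark}
These are the objects of \cite[\S\S1,2]{gmn}. For $\ty$ of order $r-1$, the notations correspond as follows:
$$
\begin{array}{c|ccccccccc}
\text{here}&\phi_\ty&\F_\ty&m_\ty&e_\ty&d_\ty&v_\ty&R_\ty&\om_\ty&N_\ty\\ \hline
\text{there}&\phi_r&\F_r&m_r&e_1\cdots e_{r-1}&f_0\cdots f_{r-1}&v_r&R_{r-1}&\om_r&N_r^-
\end{array}
$$
Our $\alpha,\beta$ are called $\ell,\ell'$ there. For $r\ge2$, the residual coefficient
$$
z_{r-1}^{(s_{r-1}(a_i)-\ell_{r-1}u_i)/e_{r-1}}R_{r-1}(a_i)(z_{r-1})
$$
of that paper is our $c_i$, as one sees by substituting $u_i=v_\ty(a_i)+iV_\ty$. In \cite{gmn} a representative must have, in every lower order, a one-sided polygon and a power of the prescribed $\psi$ as residual polynomial. Comparing lengths order by order shows that its degree is $m_\ty$, so it is a representative in our sense. Our weaker definition follows \cite[\S2]{gnp}.
\end{remark}

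\section{Dissections by means of roots}\label{secRoots}
For each type $\ty$ we consider the rescaled valuation $w_\ty:=e_\ty v$ on $\kb$.

\subsection{The points of a type}
\begin{definition}\label{point}
An element $\theta\in\kb$ is a \emph{point} of $\ty$ if there are $\varpi\in K(\theta)$ with $w_\ty(\varpi)=1$, and an $\F$-embedding $\iota$ of $\F_\ty$ into the residue field of $K(\theta)$, such that
$$
P(\theta)/\varpi^{v_\ty(P)}\ \text{ is integral and reduces to }\ \iota([P]_\ty),
$$
for all nonzero $P\in K[x]$. We denote by $D_\ty$ the set of points of $\ty$.
\end{definition}

Let $\theta\in D_\ty$. By Lemma \ref{formal},
\begin{equation}\label{value}
w_\ty(P(\theta))\ge v_\ty(P),\quad\text{with equality if and only if }\om_\ty(P)=0.
\end{equation}
In particular, if $\phi_\ty$ is a representative,
$$
\tau_\ty(\theta):=w_\ty(\phi_\ty(\theta))-V_\ty\ \in\ \Q_{>0}\cup\{\infty\}.
$$
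Equality holds in (\ref{value}) for the coefficients $a_i$ of $P$, so the term $a_i(\theta)\phi_\ty(\theta)^i$ has value $u_i+i\tau_\ty(\theta)$. Therefore
\begin{equation}\label{dominant}
w_\ty(P(\theta))=\La_P(\tau_\ty(\theta)),\quad\text{unless $-\tau_\ty(\theta)$ is a finite slope of }N_\ty(P).
\end{equation}

\begin{lemma}\label{descend}
If $\theta\in D_\ty$ and $\phi_\ty(\theta)\ne0$, then $\theta$ is a point of some child of $\ty$ of slope $-\tau_\ty(\theta)$.
\end{lemma}

\begin{proof}
Write $\tau_\ty(\theta)=h/e$ in lowest terms, and identify $\F_\ty$ with its image under $\iota$. Let $\rho\in K(\theta)$ be a unit that reduces to $\ep_\ty$, and put
$$
\Phi=\phi_\ty(\theta)/(\rho\,\varpi^{V_\ty}),\qquad \gamma=\Phi^e/\varpi^h,\qquad \varpi'=\Phi^\alpha/\varpi^\beta.
$$
Their values under $w_\ty$ are $h/e$, $0$ and $1/e$, and we have $\varpi=(\varpi')^e\gamma^{-\alpha}$, $\Phi=(\varpi')^h\gamma^{-\beta}$. Let $\psi\ne y$ be the minimal polynomial of $\overline\gamma$ over $\F_\ty$. Take $\ty'=(\ty;-h/e,\psi)$, and embed $\F_{\ty'}$ by $z\mapsto\overline\gamma$.

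For $a_i\ne0$, the element $C_i=\rho^ia_i(\theta)/\varpi^{v_\ty(a_i)}$ is integral and reduces to $c_i$. Moreover,
$$
P(\theta)=\sum\nolimits_iC_i\,\varpi^{u_i}\Phi^i=\sum\nolimits_iC_i\,\gamma^{-\alpha u_i-\beta i}\,(\varpi')^{eu_i+hi}.
$$
By (\ref{residue}), $P(\theta)/(\varpi')^{v_{\ty'}(P)}$ is integral and reduces to $[P]_{\ty'}$.
\end{proof}

For monic $A,B\in\kb[x]$, the two expressions of the resultant give
\begin{equation}\label{symmetry}
\sum\nolimits_{A(\eta)=0}v(B(\eta))=\sum\nolimits_{B(\xi)=0}v(A(\xi)).
\end{equation}
Given $\ty$, $\phi_\ty$ and $\tau\in\Q_{>0}$, choose $b\in\kb$ with $w_\ty(b)=V_\ty+\tau$. We denote by $Z_\tau$ the family of the $m_\ty$ roots of $\phi_\ty-b$.

\begin{lemma}\label{jensen}
Let $B\in\kb[x]$ be monic. For all but finitely many $\tau\in\Q_{>0}$,
$$
\sum\nolimits_{\eta\in Z_\tau}w_\ty(B(\eta))=\sum\nolimits_{B(\xi)=0}\min\{V_\ty+\tau,\ w_\ty(\phi_\ty(\xi))\}.
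$$
\end{lemma}

\begin{proof}
Apply (\ref{symmetry}) to $A=\phi_\ty-b$, discarding the $\tau$ for which $b$ has the same value as some $\phi_\ty(\xi)$.
\end{proof}

\begin{proposition}\label{disc}
Let $\ty$ be a type with a representative $\phi_\ty$.
\begin{enumerate}
\item $D_\ty=\{\theta\in\kb\mid w_\ty(\phi_\ty(\theta))>V_\ty\}$.
\item Let $\ty'$ be a child of slope $\la$ that has a representative, and let $\theta\in D_{\ty'}$. Then $\theta\in D_\ty$, $\tau_\ty(\theta)=|\la|$, and $\theta$ is a point of no other child of slope $\la$.
\end{enumerate}
\end{proposition}

\begin{proof}
The inclusion $\subseteq$ in item 1 was noted above, for every type. Let $\ty$ have order zero and $v(\phi_\ty(\theta))>0$. Then $\theta$ is integral, being a root of $\phi_\ty-\phi_\ty(\theta)$, and $\psi_\ty(\overline\theta)=0$. Definition \ref{point} holds with $\varpi=\pi$ and $\iota\colon y\mapsto\overline\theta$.

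Assume now item 1 for $\ty$. We prove item 2, together with item 1 for $\ty'$. Write $w,V,m$ for $w_\ty,V_\ty,m_\ty$, let $\phi'$ be a representative of $\ty'$, and put $k=m_{\ty'}/m$. Let $\theta\in\kb$ satisfy $w_{\ty'}(\phi'(\theta))>V_{\ty'}$; equivalently,
\begin{equation}\label{large}
w(\phi'(\theta))>k\,(V+|\la|).
\end{equation}
Apply Lemma \ref{jensen} to $B=\phi'-\phi'(\theta)$, with some $\tau<|\la|$. Each $\eta\in Z_\tau$ is a point of $\ty$ with $\tau_\ty(\eta)=\tau$. Hence $w(\phi'(\eta))=k(V+\tau)$, by (\ref{dominant}) and item 4 of Lemma \ref{formal}, and $B(\eta)$ has this same value by (\ref{large}). Thus
$$
mk\,(V+\tau)=\sum\nolimits_{B(\xi)=0}\min\{V+\tau,\ w(\phi_\ty(\xi))\}.
$$
The sum has $mk$ terms, so all of them equal $V+\tau$. Taking $\xi=\theta$ we get $w(\phi_\ty(\theta))>V$, that is, $\theta\in D_\ty$.

If $\tau_\ty(\theta)\ne|\la|$, then (\ref{dominant}) gives $w(\phi'(\theta))=\La_{\phi'}(\tau_\ty(\theta))\le k(V+|\la|)$, contrary to (\ref{large}). So $\tau_\ty(\theta)=|\la|$, and by Lemma \ref{descend} there is a child $\ty''$ of slope $\la$ with $\theta\in D_{\ty''}$. Any such child has $v_{\ty''}=v_{\ty'}$ and $R_{\ty''}=R_{\ty'}$. By (\ref{large}) and (\ref{value}), $\psi_{\ty''}$ divides $R_{\ty'}(\phi')\sim\psi_{\ty'}$. Hence $\ty''=\ty'$.
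\end{proof}

In particular, $D_\ty$ contains the roots of $\phi_\ty$ and all the families $Z_\tau$. Also, $D_\ty$ and $\tau_\ty$ are invariant under conjugation over $K$.

\subsection{Polynomials of small degree and existence of representatives}
For $k\in\Z$ we put
$$
A_\ty:=\{a\in K[x]\mid\deg a<m_\ty\},\qquad A_\ty(k):=\{a\in A_\ty\mid v_\ty(a)\ge k\}.
$$

\begin{corollary}\label{field}
Let $\ty$ be a type with a representative, $\theta\in D_\ty$ and $L=K(\theta)$.
\begin{enumerate}
\item $e_\ty$ divides $e(L/K)$ and $d_\ty$ divides $f(L/K)$, so that $m_\ty$ divides $[L:K]$. In particular, $\phi_\ty$ is irreducible.
\item If $[L:K]=m_\ty$, then $e(L/K)=e_\ty$, $f(L/K)=d_\ty$, and $a\mapsto a(\theta)$ maps $A_\ty(k)$ bijectively onto $\varpi^k\oo_L$, for all $k\in\Z$.
\item $A_\ty(k)/A_\ty(k+1)$ is an $\oo$-module of length $d_\ty$. Every element of $\F_\ty^*$ is the residue $[a]_\ty$ of some $a\in A_\ty$ with $v_\ty(a)=k$.
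\end{enumerate}
\end{corollary}

\begin{proof}
Item 1 follows from the existence of $\varpi$ and $\iota$; for the last statement, take for $\theta$ a root of $\phi_\ty$. If $[L:K]=m_\ty$, both divisibilities are equalities, so $\varpi$ is a prime element of $L$ and $\iota$ is onto. Evaluation at $\theta$ is then a $K$-linear bijection $A_\ty\to L$, and it carries $v_\ty$ to $w_\ty$ by (\ref{value}). This proves item 2. Item 3 follows by applying this to a root of $\phi_\ty$.
\end{proof}

\begin{corollary}\label{exists}
Every type has a representative, and every representative lies in $\oo[x]$.
\end{corollary}

\begin{proof}
This is clear in order zero. Let $\ty'=(\ty;-h/e,\psi)$, with $\psi=y^g+\sum_{j<g}b_jy^j$. For $b_j\ne0$, Corollary \ref{field} provides $q_j\in A_\ty$ with
$$
v_\ty(q_j)=(g-j)(eV_\ty+h),\qquad [q_j]_\ty=\ep_\ty^{\,e(g-j)}b_j.
$$
All terms of $\phi'=\phi_\ty^{eg}+\sum_{b_j\ne0}q_j\phi_\ty^{ej}$ have $eu_i+hi=V_{\ty'}$, and $b_0\ne0$. Hence $R_{\ty'}(\phi')=\ep_\ty^{\,eg}\psi$. Finally, by Proposition \ref{disc} the roots of a representative are points of a type of order zero, so they are integral.
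\end{proof}

\noindent{\bf Convention. }{\it One representative is chosen, arbitrarily, for each type of order zero, then for each of their children, and so on. Only the types built from these choices are considered in the sequel.}\medskip

By Lemma \ref{descend} and Proposition \ref{disc}, we now have a partition
\begin{equation}\label{partition}
D_\ty=\{\text{roots of }\phi_\ty\}\ \sqcup\ \coprod\nolimits_{\ty'\text{ child of }\ty}D_{\ty'},
\end{equation}
and $\tau_\ty=|\la|$ on the points of a child of slope $\la$. Likewise, the sets $D_\ty$ with $\ty$ of order zero form a partition of the ring of integers of $\kb$.

\subsection{Theorem of the product}
\begin{theorem}[Theorem of the product]\label{thproduct}
For every type $\ty$ and all nonzero $P,Q\in K[x]$,
$$
v_\ty(PQ)=v_\ty(P)+v_\ty(Q),\qquad R_\ty(PQ)=R_\ty(P)R_\ty(Q).
$$
Moreover $\La_{PQ}=\La_P+\La_Q$, so that $N_\ty(PQ)$ is obtained by joining the sides of $N_\ty(P)$ and $N_\ty(Q)$ in order of increasing slope.
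\end{theorem}

\begin{proof}
In order zero, the two displayed formulas are Gauss' lemma. Consider a child $\ty'=(\ty;\la,\psi)$, and let $\psi$ vary while $\la,\alpha,\beta$ stay fixed. By (\ref{residue}), $[P]_{\ty'}$ is the class modulo $\psi$ of a Laurent polynomial $\widetilde P\in\F_\ty[y,y^{-1}]$, which is independent of $\psi$ and equals $R_{\ty'}(P)$ times a power of $y$.

Take $\psi$ dividing none of $R_{\ty'}(P)$, $R_{\ty'}(Q)$, $R_{\ty'}(PQ)$, and evaluate at a point of $\ty'$; there is one by Corollary \ref{exists}. The formula for $v_{\ty'}$ follows from (\ref{value}), and then Definition \ref{point} gives $[PQ]_{\ty'}=[P]_{\ty'}[Q]_{\ty'}$. Thus $\widetilde{PQ}-\widetilde P\,\widetilde Q$ is divisible by infinitely many $\psi$, and it vanishes. Since residual polynomials of children are prime to $y$, the formula for $R_{\ty'}$ follows.

Finally, the formula for the values of the children of $\ty$ says that $\La_{PQ}=\La_P+\La_Q$ on $\Q_{>0}$. We conclude by continuity and (\ref{dual}).
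\end{proof}

\begin{corollary}\label{base}
For every nonzero $P\in K[x]$ we have $v_\ty(P)=\min_iu_i=\La_P(0)$.
\end{corollary}

\begin{proof}
Since $u_i=v_\ty(a_i\phi_\ty^i)$, we have $v_\ty(P)\ge\min_iu_i$. For small $\tau\in\Q_{>0}$ and $\eta\in Z_\tau$, (\ref{value}) and (\ref{dominant}) give $v_\ty(P)\le w_\ty(P(\eta))=\La_P(\tau)$. Let $\tau$ tend to $0$.
\end{proof}

\subsection{Theorems of the polygon and of the residual polynomial}
\begin{theorem}[Theorem of the polygon]\label{thpolygon}
Let $P\in\oo[x]$ be monic, and let $\la$ be a negative rational number or $-\infty$. Then $P$ has exactly $m_\ty\,\ell_\la(N_\ty(P))$ roots $\xi\in D_\ty$ with $\tau_\ty(\xi)=|\la|$.
\end{theorem}

\begin{proof}
Lemma \ref{jensen} and (\ref{dominant}) give
$$
m_\ty\,\La_P(\tau)=\sum\nolimits_{P(\xi)=0}\min\{V_\ty+\tau,\ w_\ty(\phi_\ty(\xi))\}
$$
for all but finitely many $\tau\in\Q_{>0}$, hence for all real $\tau\ge0$ by continuity. Subtract the case $\tau=0$. By Proposition \ref{disc} the roots outside $D_\ty$ cancel, and (\ref{dual}) yields
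$$
m_\ty\sum\nolimits_\la\ell_\la(N_\ty(P))\min\{\tau,|\la|\}=\sum\nolimits_{P(\xi)=0,\ \xi\in D_\ty}\min\{\tau,\tau_\ty(\xi)\}.
$$
The functions $\tau\mapsto\min\{\tau,\sigma\}$, for $0<\sigma\le\infty$, are linearly independent, so we may compare coefficients.
\end{proof}

\begin{theorem}[Theorem of the residual polynomial]\label{thresidual}
A monic $P\in\oo[x]$ has exactly $m_\ty\,\om_\ty(P)$ roots in $D_\ty$. Consequently, $N_\ty(P)$ has length $\om_\ty(P)$.
\end{theorem}

\begin{proof}
The second statement follows from the first and Theorem \ref{thpolygon}. In order zero, the first one follows from $\overline P=\prod_{P(\xi)=0}(y-\overline\xi)$. Let us prove it for a child $\ty'=(\ty;\la,\psi)$, with $\la=-h/e$. By Theorem \ref{thproduct} we may assume that $P$ is irreducible, of degree $n$, with a root $\theta$.

Suppose that $\theta\notin D_\ty$ or $\tau_\ty(\theta)\ne|\la|$. Then $P$ has no root in $D_{\ty'}$. Also, $N_\ty(P)$ has no side of slope $\la$ by Theorem \ref{thpolygon}, so that $\om_{\ty'}(P)=0$.

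Otherwise, $\ell_\la(N_\ty(P))=n/m_\ty$, and $v_{\ty'}(P)=nV_{\ty'}/m_{\ty'}$ by Lemma \ref{formal}. Let $\eta$ be a root of $\phi_{\ty'}$. Both polynomials being irreducible, (\ref{symmetry}) reads $m_{\ty'}\,v(P(\eta))=n\,v(\phi_{\ty'}(\theta))$. Hence, by (\ref{value}) and Proposition \ref{disc},
$$
\om_{\ty'}(P)>0\iff w_{\ty'}(P(\eta))>\frac{nV_{\ty'}}{m_{\ty'}}\iff w_{\ty'}(\phi_{\ty'}(\theta))>V_{\ty'}\iff\theta\in D_{\ty'}.
$$
By (\ref{partition}), this happens for exactly one $\psi$. So $R_{\ty'}(P)$ is a constant times a power of that $\psi$. Its degree is $n/(m_\ty e)$, so the exponent is $n/m_{\ty'}$, as required.
\end{proof}

The factorization theorems of \cite[\S3]{gmn} can be read off from these counts. The irreducible factors of $P$ whose roots lie in $D_\ty$ have a product $P_\ty$ of degree $m_\ty\om_\ty(P)$. By (\ref{partition}), $P_\ty$ is a power of $\phi_\ty$ times the product of the $P_{\ty'}$ over the children of $\ty$. If $\om_\ty(P)=1$, Corollary \ref{field} shows that $P_\ty$ is irreducible, with ramification index $e_\ty$ and residual degree $d_\ty$.

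\section{Resultants and indices}\label{secIndex}
Let $F\in\oo[x]$ be monic and irreducible, of degree $n$, with a root $\theta$. By (\ref{partition}), the types having $\theta$ as a point form a sequence $\ty_0,\ty_1,\dots$, where $\ty_0$ has order zero and $\ty_{s+1}$ is a child of $\ty_s$. We call it the \emph{chain} of $F$. It stops at $\ty_s$ if and only if $F=\phi_{\ty_s}$. By Theorems \ref{thpolygon} and \ref{thresidual}, for $\ty$ in the chain,
\begin{equation}\label{oneside}
N_\ty(F)\text{ is a single side, of slope $-\tau_\ty(\theta)$ and length }\om_\ty(F)=n/m_\ty.
\end{equation}
For any other type, $\om_\ty(F)=0$ and $N_\ty(F)$ has no sides.

\subsection{Resultants along a chain of types}
\begin{definition}
Let $F\ne G$ be monic irreducible polynomials in $\oo[x]$, with roots $\theta$ and $\xi$. If $\ty$ lies in the chains of both, we put
$$
\res_\ty(F,G):=d_\ty\,\om_\ty(F)\,\om_\ty(G)\min\{\tau_\ty(\theta),\tau_\ty(\xi)\}.
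$$
For all other types we put $\res_\ty(F,G):=0$.
\end{definition}

In the first case this is a positive integer. Indeed, at most one of $F,G$ equals $\phi_\ty$, and a side of finite slope has integer height.

\begin{proposition}\label{resultant}
$v(\res(F,G))=\sum_\ty\res_\ty(F,G)$, the sum running over all types.
\end{proposition}

\begin{proof}
Along the chain of $F$, put $\mu_s=v_{\ty_s}(G)/e_{\ty_s}$. If the chain stops at $\ty_s$, put also $\mu_{s+1}=v(G(\theta))$. Then $\mu_0=0$, and $\mu_s\le v(G(\theta))<\infty$ by (\ref{value}).

For $\ty=\ty_s$ we have $e_\ty\mu_s=\La_G(0)$ by Corollary \ref{base}. We also have $e_\ty\mu_{s+1}=\La_G(\tau_\ty(\theta))$, by Definition \ref{child}, or by (\ref{dominant}) if the chain stops at $\ty$. Since $n=e_\ty d_\ty\om_\ty(F)$, formulas (\ref{dual}) and (\ref{oneside}) for $G$ give
$$
n\,(\mu_{s+1}-\mu_s)=\res_{\ty_s}(F,G).
$$
As $v(\res(F,G))=n\,v(G(\theta))$, this settles the case of a finite chain. If the chain is infinite, the nonnegative integers $\res_{\ty_s}(F,G)$ have bounded partial sums, so they vanish for large $s$. For such $s$ we have $\om_{\ty_s}(G)=0$, and $\mu_s=v(G(\theta))$ by (\ref{value}).
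\end{proof}

\subsection{Indices of polynomials and of polygons}
The next three definitions are those of \cite{gmn}. Let $f\in\oo[x]$ be monic and square-free (for instance, separable), with monic irreducible factors $F_1,\dots,F_k$.

\begin{definition}
For $F$ and $\theta$ as above, $\ind(F)$ is the length of the $\oo$-module $\oo_{K(\theta)}/\oo[\theta]$. The \emph{index} of $f$ is
$$
\ind(f):=\sum\nolimits_i\ind(F_i)+\sum\nolimits_{i<j}v(\res(F_i,F_j)).
$$
\end{definition}

\begin{definition}
A side of slope $-\infty$ has index zero. A side $S$ of finite slope $\la$, length $E$ and height $H$ has index
$$
\ind(S):=\sum\nolimits_{0\le i<E}\lfloor i|\la|\rfloor=\tfrac12\bigl(EH-E-H+\gcd(E,H)\bigr).
$$
If a principal polygon $N$ has sides $S_i$ of lengths $E_i$ and heights $H_i$, numbered by increasing slope, then
\begin{equation}\label{indN}
\ind(N):=\sum\nolimits_i\ind(S_i)+\sum\nolimits_{i<j}E_iH_j.
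\end{equation}
For any type $\ty$ we put $\ind_\ty(f):=d_\ty\ind(N_\ty(f))$.
\end{definition}

\begin{definition}
Let $\ty_0(f)$ be the set of types of order zero with $\om_\ty(f)>0$. For $r\ge1$, let $\ty_r(f)$ be the set of types $\ty'$ with $\om_{\ty'}(f)>0$ that are children of some $\ty\in\ty_{r-1}(f)$ with $\om_\ty(f)>1$. Thus the types with $\om_\ty(f)=1$, called \emph{$f$-complete}, are not continued. We put
$$
\ind_r(f):=\sum\nolimits_{\ty\in\ty_{r-1}(f)}\ind_\ty(f).
$$
\end{definition}

\begin{lemma}\label{additive}
For every type, $\ind_\ty(f)=\sum_i\ind_\ty(F_i)+\sum_{i<j}\res_\ty(F_i,F_j)$.
\end{lemma}

\begin{proof}
In (\ref{indN}) we have $E_iH_j=E_iE_j\min\{|\la_i|,|\la_j|\}$, where $\la_i$ is the slope of $S_i$. The expression does not change when a side of finite slope $-\tau$ is cut in two at an integer point, because for $E\tau\in\Z$,
$$
\sum_{0\le i<E+E'}\lfloor i\tau\rfloor=\sum_{0\le i<E}\lfloor i\tau\rfloor+\sum_{0\le i<E'}\lfloor i\tau\rfloor+EE'\tau.
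$$
By Theorem \ref{thproduct}, $N_\ty(f)$ is made of the sides $N_\ty(F_i)$ described in (\ref{oneside}), and at most one of them has slope $-\infty$. Computing (\ref{indN}) with these pieces gives the lemma.
\end{proof}

\begin{lemma}\label{heredity}
For every type $\ty$ and every child $\ty'$ of $\ty$,
$$
\om_{\ty'}(f)>1\ \Longrightarrow\ \ind_\ty(f)>0\ \Longrightarrow\ \om_\ty(f)>1.
$$
\end{lemma}

\begin{proof}
Let $-h/e$ be the slope of $\ty'$. If $\om_{\ty'}(f)>1$, the side of $N_\ty(f)$ of this slope has length at least $2e$, and the term $i=e$ contributes $h$ to its index. If $\om_\ty(f)\le1$, then $N_\ty(f)$ has length at most one by Theorem \ref{thresidual}, so its index is zero.
\end{proof}

\begin{theorem}[Theorem of the index]\label{thindex}
Let $f\in\oo[x]$ be monic and square-free. For every $r\ge1$:
\begin{enumerate}
\item $\ind(f)\ge\ind_1(f)+\cdots+\ind_r(f)$;
\item the two sides are equal if and only if $\ind_{r+1}(f)=0$.
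\end{enumerate}
Moreover, $\ty_r(f)$ is empty for $r>\ind(f)+1$.
\end{theorem}

\subsection{An example}
The following case displays the lattices used in the proof. Let $K=\Q_p$, $\phi=x^2-p$ and $f=\phi^2-p^3x$, and let $\theta$ be a root of $f$. For $\ty_0=y$, with representative $x$, the polygon of $f$ joins $(0,2)$ to $(4,0)$, and the residual polynomial is $(y-1)^2$. The child $\ty_1=(\ty_0;-1/2,y-1)$ has representative $\phi$, with $v_{\ty_1}(x)=1$ and $v_{\ty_1}(p)=V_{\ty_1}=2$. The polygon $N_{\ty_1}(f)$ joins $(0,7)$ to $(2,4)$. The next type $\ty_2$ has $e_{\ty_2}=4$, so $f$ is irreducible.

\begin{center}
\setlength{\unitlength}{5mm}
\begin{picture}(15,5.6)(-1,-1.6)
\put(-.5,0){\line(1,0){5.5}}\put(0,-.5){\line(0,1){4}}
\put(0,2){\line(2,-1){4}}
\put(0,2){\circle*{.25}}\put(4,0){\circle*{.25}}
\put(1,1){\makebox(0,0){$\times$}}\put(2,1){\makebox(0,0){$\times$}}
\put(-.5,2){\makebox(0,0){\footnotesize$2$}}\put(4,-.5){\makebox(0,0){\footnotesize$4$}}
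\put(2,-1.2){\makebox(0,0){\footnotesize$N_{\ty_0}(f)$}}
\multiput(9,0)(.4,0){9}{\line(1,0){.2}}\put(9,-.5){\line(0,1){4}}
\put(9,3){\line(2,-3){2}}
\put(9,3){\circle*{.25}}\put(11,0){\circle*{.25}}
\put(10,1){\makebox(0,0){$\times$}}
\put(8.5,3){\makebox(0,0){\footnotesize$7$}}\put(8.5,0){\makebox(0,0){\footnotesize$4$}}
\put(11,-.5){\makebox(0,0){\footnotesize$2$}}
\put(10.5,-1.2){\makebox(0,0){\footnotesize$N_{\ty_1}(f)$}}
\end{picture}
\end{center}

Let $M_s$ be the set of all $g(\theta)$ with $\deg g<4$ and $v_{\ty_s}(g)\ge0$. Then
\begin{align*}
M_0&=\langle1,\ \theta,\ \theta^2,\ \theta^3\rangle,\\
M_1&=\langle1,\ \theta,\ \theta^2/p,\ \theta^3/p\rangle=\langle1,\ \theta,\ \phi(\theta)/p,\ \theta\phi(\theta)/p\rangle,\\
M_2&=\langle1,\ \theta,\ \phi(\theta)/p,\ \theta\phi(\theta)/p^2\rangle=\oo_{K(\theta)}.
\end{align*}
We develop $M_1$ in powers of $x$ to compare it with $M_0$, and in powers of $\phi$ to compare it with $M_2$. The quotients have lengths $2$ and $1$, one unit for each marked point, and $\ind(f)=3$.

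\subsection{Proof of the Theorem of the index}
\begin{proposition}\label{lattices}
If $F\in\oo[x]$ is monic and irreducible, then $\ind(F)=\sum_\ty\ind_\ty(F)$, the sum running over all types.
\end{proposition}

\begin{proof}
Only the types $\ty_0,\ty_1,\dots$ in the chain of $F$ contribute. Let $n=\deg F$, let $\theta$ be a root, $L=K(\theta)$, and
$$
M_s:=\{g(\theta)\mid g\in K[x],\ \deg g<n,\ v_{\ty_s}(g)\ge0\}.
$$
Then $M_0=\oo[\theta]$, and $M_s\subseteq\oo_L$ by (\ref{value}).

Suppose that $\ty=\ty_s$ has a successor in the chain, and put $\tau=\tau_\ty(\theta)$, $E=n/m_\ty$. Every element of $L$ is $g(\theta)$ for a unique $g=\sum_{0\le i<E}a_i\phi_\ty^i$ with all $a_i\in A_\ty$. By Corollary \ref{base}, it lies in $M_s$ if and only if $u_i\ge0$ for all $i$. By Definition \ref{child}, it lies in $M_{s+1}$ if and only if $u_i+i\tau\ge0$ for all $i$. Since $u_i=v_\ty(a_i)+iV_\ty\in\Z\cup\{\infty\}$, in these coordinates
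$$
M_s=\bigoplus_{0\le i<E}A_\ty(-iV_\ty),\qquad M_{s+1}=\bigoplus_{0\le i<E}A_\ty(-iV_\ty-\lfloor i\tau\rfloor).
$$
Thus $M_s\subseteq M_{s+1}$ are $\oo$-modules, and by item 3 of Corollary \ref{field} and (\ref{oneside}),
\begin{equation}\label{step}
\lng(M_{s+1}/M_s)=d_\ty\sum_{0\le i<E}\lfloor i\tau\rfloor=\ind_\ty(F).
\end{equation}

We claim that $m_{\ty_s}=n$ for some $s$. If the chain stops at $\ty_s$, this holds because $F=\phi_{\ty_s}$. If the chain is infinite, some step (\ref{step}) is zero, because $\oo_L/\oo[\theta]$ has finite length. Say $\ind_{\ty_{s-1}}(F)=0$. Then $n/m_{\ty_s}=\om_{\ty_s}(F)=1$ by Lemma \ref{heredity}.

For this $s$ we have $M_s=\oo_L$, by item 2 of Corollary \ref{field}. From $\ty_s$ onwards, the polygons of $F$ have length one and index zero. Adding up the steps (\ref{step}) between $M_0$ and $M_s$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thindex}]
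Sum the identity of Lemma \ref{additive} over all types. By Propositions \ref{resultant} and \ref{lattices},
$$
\ind(f)=\sum\nolimits_{\ty\in X}\ind_\ty(f),\qquad\text{where }X:=\{\ty\mid\ind_\ty(f)>0\}.
$$
By Lemma \ref{heredity}, every $\ty\in X$ has $\om_\ty(f)>1$, and a type with a child in $X$ lies itself in $X$. By induction on $r$, the members of $X$ of order $r$ therefore belong to $\ty_r(f)$. Hence
$$
\ind(f)=\sum\nolimits_{r\ge1}\ind_r(f),
$$
which proves item 1. Equality holds there if and only if $X$ has no member of order at least $r$. Since $X$ is closed under passing to the parent, this means that $X$ has no member of order exactly $r$, that is, $\ind_{r+1}(f)=0$. This proves item 2.

Finally, if $r\ge2$ and $\ty_r(f)\ne\emptyset$, some type $\ty$ of order $r-1$ has $\om_\ty(f)>1$. Its $r-1$ ancestors lie in $X$ by Lemma \ref{heredity}, so that $r-1\le\ind(f)$.
\end{proof}

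\end{document}
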